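\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\dr}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
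\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\qI}{q^{\mathsf{I}}}
\newcommand{\qS}{q^{\mathsf{S}}}
\newcommand{\qIS}{q^{\mathsf{IS}}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\raggedbottom

\title{A short proof of the free energy formula for the Hopfield model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ali, Boursier, Chen, Ho, Issa and Mourrat recently determined the limit free energy of the Hopfield model with $\pm1$ patterns, at all temperatures and loading ratios. Their argument rests on the Hamilton--Jacobi theory of non-convex spin glasses. We give a short, self-contained proof of their theorem. For Gaussian patterns, we interpolate along a path defined by an ordinary differential equation. This gives an upper bound for every trial order parameter, and Brouwer's theorem selects one for which the bound is attained. The $\pm1$ patterns are then treated by Lindeberg's method.
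\end{abstract}

\maketitle

\section{Introduction}
\label{s.intro}

In the Hopfield model \cite{hopfield}, $N$ spins interact through couplings built from $M_N$ random patterns. The patterns are the columns $x^1,\ldots,x^{M_N}$ of an $N\times M_N$ matrix $X_N$ whose entries are Bernoulli, by which we mean independent and uniform on $\{-1,1\}$. Their number satisfies
\begin{equation}
\label{e.loading}
\lim_{N\to\infty} M_N/N=\al\in(0,\infty).
\end{equation}
With $P_N$ the uniform law on $\{-1,1\}^N$, the free energy at inverse temperature $\be>0$ is
\begin{equation*}
F_N(\be):=\frac1N\log Z_N,\qquad Z_N:=\int\exp\Big(\frac{\be}{2N}|X_N^\top\si|^2\Big)\,\d P_N(\si).
\end{equation*}

Three functions enter the formula for its limit. Let $\cP_{<1}$ be the set of probability measures with compact support in $[0,1)$. For $\zeta\in\cP_{<1}$ and $r>0$, put
\begin{equation*}
D_\zeta(x):=\int_x^1\zeta([0,s])\,\d s,\quad
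\cE(\zeta):=\frac12\int_0^1\Big(\frac1{D_\zeta(x)}-\frac1{1-x}\Big)\d x,\quad
\cR(r):=\log r-\frac{r^2-1}2.
\end{equation*}
For $a\ge0$ and $h\in\R$, put $\sP_a(\zeta,h):=\phi(0,h)$, where $\phi$ solves the Parisi equation
\begin{equation}
\label{e.PDE}
-\dr_s\phi=a\big(\dr_x^2\phi+\zeta([0,s])(\dr_x\phi)^2\big),\qquad\phi(1,x)=\log\cosh x.
\end{equation}
As usual, this equation is solved by the Cole--Hopf transformation if $\zeta$ has finite support, and by continuous extension otherwise. Our purpose is to give a new proof of the main result of \cite{source}.

\begin{theorem}[{\cite[Theorem~1.1]{source}}]
\label{t.main}
Assume \eqref{e.loading} and let $\be>0$. The quantity
\begin{equation}
\label{e.main}
F(\al,\be):=\sup_{\substack{r>0\\0\le h\le\be}}\ \inf_{\zeta\in\cP_{<1}}\Big\{\al\cR(r)-\frac{h^2}{2\be}+\sP_{\al\be r^2/2}(\zeta,h)+\al\cE(\zeta)\Big\}
\end{equation}
is finite, and $F_N(\be)\to F(\al,\be)$ almost surely and in $L^1$. In particular, $\E F_N(\be)\to F(\al,\be)$.
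\end{theorem}

Let $\bga_M$ be the standard Gaussian measure on $\R^M$, and $\bmu_M$ the uniform law on the sphere $\{\tau\in\R^M:|\tau|^2=M\}$. The Hubbard--Stratonovich identity $e^{|w|^2/2}=\int e^{w\cdot z}\,\d\bga_M(z)$, written in polar coordinates, leads to a bipartite model of $\pm1$ and spherical spins. We study this model through a fractional moment of its partition function. We fix once and for all
\begin{equation*}
k:=\lceil\log N\rceil,\qquad K:=k^2,\qquad u:=\frac1{K+1},\qquad u_l:=lu\quad(0\le l\le K+1).
\end{equation*}
The choice of $k$ matters little: we need $u\to0$, and $N^{1-\delta}=o(u^n N)$ for all fixed $\delta,n>0$. Let $G$ be an $N\times M$ standard Gaussian matrix. For $t\ge0$ and a nonzero finite measure $\nu$ on $\{-1,1\}^N$, we set
\begin{equation*}
\Psi(\nu):=\frac1u\log\E\bigg[\Big(\iint e^{\sqrt{t/N}\,\si^\top G\tau}\,\d\nu(\si)\,\d\bmu_M(\tau)\Big)^u\bigg].
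\end{equation*}
We write $\d\nu_\bh(\si):=e^{\bh\cdot\si}\,\d P_N(\si)$ for $\bh\in\R^N$, and
\begin{equation*}
B(t,h):=\inf_{\zeta\in\cP_{<1}}\big\{\sP_{\al t/2}(\zeta,h)+\al\cE(\zeta)\big\}.
\end{equation*}

\begin{theorem}[Gaussian patterns in an external field]
\label{t.gaussian}
The following bounds hold uniformly over the integers $M$ with $|M-M_N|\le N^{7/8}$.
\begin{enumerate}
\item Uniformly over $t\ge0$ and $\bh\in\R^N$ such that $t$ and $|\bh|/\sqrt N$ stay bounded,
\[
\Psi(\nu_\bh)\le NB\big(t,|\bh|/\sqrt N\big)+o(N).
\]
\item For fixed $t\ge0$ and $h\in\R$, and $\bh=(h,\ldots,h)$, we have $\Psi(\nu_\bh)\ge NB(t,h)-o(N)$.
\end{enumerate}
\end{theorem}

\subsection*{Proof ideas}
We work with a Parisi recursion that has $K$ levels, on a set of configurations with prescribed magnetizations. The Brascamp--Lieb inequality shows that the spherical overlap concentrates at most levels. We then interpolate between the bipartite model and two decoupled systems. The random fields acting on the $\pm1$ spins are those prescribed by a trial order parameter $p$. The variances of the fields acting on the sphere solve an ordinary differential equation, chosen so that the unknown spherical overlap drops out of the derivative. The outcome is an identity of the form
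\begin{equation*}
\Psi=(\text{Parisi functional of }p)+M\cdot(\text{a gap depending on $p$ and $\ka(p)$})+o(N),
\end{equation*}
where $\ka(p)$ is the endpoint of the differential equation. The gap involves only the decoupled sphere, so it can be computed. It is never positive, which gives the upper bound. It vanishes when $p=\widehat p(\ka(p))$ for an explicit continuous map $\widehat p$, and Brouwer's theorem provides such a $p$. This gives the lower bound.

Two further choices shorten the argument. The first is the use of fractional moments. Partition functions can then be split into pieces by subadditivity, and one elementary inequality (Lemma~\ref{l.restriction}) gives all the lower bounds on restricted partition functions that we need. The second is that Theorem~\ref{t.gaussian}(1) allows an arbitrary field $\bh$. We can thus turn about $N^{3/4}$ of the Bernoulli patterns into a field, and replace the others by Gaussian patterns with a crude third-order estimate.

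\subsection*{Related works}
The replica analysis of the model is due to \cite{ags}, and the replica-symmetric formula was proved in part of the phase diagram in \cite{talagrand1998}. The existence of the limit is shown in \cite{barra}. For Gaussian patterns, a formula was announced in \cite{camilli}, and one is derived in \cite{openai} from ultrametricity and the cavity method. To our knowledge, the only earlier proof of Theorem~\ref{t.main} is the one in \cite{source}. It identifies the limit with a viscosity solution on a space of paths and applies the Hopf formula. For this, it imports from \cite{boursier,chenvector,chenspherical,chenxia} the estimates along the Parisi diffusion, the convexity of the initial conditions in the path variable, and the comparison theory. We use none of these results. We do not reprove the complementary statements of \cite{source}, such as the uniqueness of the minimizer.

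Many of our ideas are borrowed. Proposition~\ref{p.overlap} is a discrete and much cruder version of an argument of Aronow and Lopatto \cite{aronow}. The log-concavity of the disorder given the spin, the Brascamp--Lieb step, the averaging over neighboring levels and the use of symmetry all come from there, and that paper also works with fractional moments. Restoring the symmetry by fixing magnetizations is an idea of \cite{boursier,ho}. Defining the path in Guerra's interpolation \cite{guerra} by a differential equation is the adaptive interpolation method of Barbier and Macris \cite{barbier}. That convexity in one species is enough for a bilinear covariance was shown, for the limit equation, in \cite{chenperceptron}. The comparison of the sphere with a Gaussian measure goes back to \cite{talagrandspherical}. From \cite{source} we take the overall reduction: the radial decomposition, the separation of the large coordinates of $z$, the use of rotation invariance to remove a cutoff, and the concavity in the squared field. Lemmas~\ref{l.concavity} and~\ref{l.duality} are discrete forms of \cite[Lemmas~2.4 and~2.3]{source}, with different proofs. What we add is the closing of the interpolation by a fixed point, the elementary finite-level form of the estimates, and the shorter passage to Bernoulli patterns.

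\subsection*{Organization of the paper}
Section~\ref{s.scalar} concerns $\sP_a$ and $\cE$. Section~\ref{s.recursion} sets up the recursion and evaluates it for each species separately. Section~\ref{s.slice} contains the overlap estimate and the interpolation. Theorems~\ref{t.gaussian} and~\ref{t.main} are proved in Sections~\ref{s.gaussian} and~\ref{s.bernoulli}.

\subsection*{Notation and cited results}
Throughout, $N$ is large, $|M-M_N|\le N^{7/8}$, and $t$ stays in a bounded subset of $[0,\infty)$. The constants $C,c>0$ and the terms $o(\cdot)$ are uniform in $M$ and $t$. We write $\|\cdot\|$ for the operator norm and $\preceq$ for the order on symmetric matrices. Besides textbook facts, we use three published results.

\emph{The Brascamp--Lieb inequality} \cite[Theorem~4.1]{bl}. If $e^{-V}$ is a probability density on $\R^d$, with $V\in C^2$ and $\nabla^2V$ positive definite, then under this density every bounded $f\in C^1$ satisfies
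\begin{equation}
\label{e.BL}
\Var(f)\le\E\big[\nabla f\cdot(\nabla^2V)^{-1}\nabla f\big].
\end{equation}

\emph{Talagrand's inequality} \cite{talagrand1995}. If $U$ is a convex and $\ell$-Lipschitz function on $\R^d$, evaluated at a Bernoulli vector, then for universal constants $C,c$,
\begin{equation}
\label{e.talagrand}
\P(|U-\E U|>x)\le Ce^{-cx^2/\ell^2}\qquad(x\ge0).
\end{equation}

\emph{The control formula for \eqref{e.PDE}} \cite[Theorem~3]{ac}. With $W$ a Brownian motion, and the supremum taken over progressively measurable $v$ with values in $[-1,1]$,
\begin{equation}
\label{e.control}
\sP_a(\zeta,h)=\sup_v\E\Big[\log\cosh\Big(h+2a\int_0^1\zeta([0,s])v_s\,\d s+\sqrt{2a}\,W_1\Big)-a\int_0^1\zeta([0,s])v_s^2\,\d s\Big].
\end{equation}

\subsection*{Statement of AI use}
This paper was written by an AI system. Its proofs have not been checked by a human referee.

\section{Scalar functions}
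\label{s.scalar}

This section collects the deterministic facts about $\sP_a$ and $\cE$. We start with general measures, and then turn to measures with $K+1$ atoms of equal mass.

\subsection{The Parisi functional}

\begin{lemma}[Convexity and continuity]
\label{l.basic}
The function $\sP_a(\zeta,h)$ is even in $h$ and at least $\log\cosh h$. Moreover,
\begin{equation}
\label{e.modulus}
|\sP_a(\zeta,h)-\sP_{a'}(\zeta',h')|\le|h-h'|+3|a-a'|+\sqrt{2|a-a'|}+3a\sup_s|(\zeta-\zeta')([0,s])|.
\end{equation}
The function $B$ is finite and continuous, and $B(t,\cdot)$ is even, convex, $1$-Lipschitz and at least $\log\cosh$.
\end{lemma}

\begin{proof}
In \eqref{e.control}, evenness follows by changing $(v,W)$ into $(-v,-W)$, and the lower bound by taking $v=0$. For each $v$, the expectation in \eqref{e.control} satisfies \eqref{e.modulus} and is jointly convex in $(\zeta,h)$. Both properties pass to the supremum. Since $D_\zeta(x)$ is affine in $\zeta$ and at most $1-x$, the function $\cE$ is convex and nonnegative. Minimizing a jointly convex function over the convex set $\cP_{<1}$ leaves a convex function of $h$, and the other properties of $B$ are inherited from $\sP_a$.
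\end{proof}

Let $\Delta:=\{p\in[0,1]^K:p_1\le\cdots\le p_K\}$. For $p\in\Delta$, we put $p_0:=0$ and, if $p_K<1$,
\[
\zeta_p:=u\sum_{l=0}^K\delta_{p_l}\in\cP_{<1}.
\]
The distribution function of $\zeta_p$ equals $u_l$ on $[p_{l-1},p_l)$, and $1$ on $[p_K,1]$. The Cole--Hopf transformation therefore gives
\begin{equation}
\label{e.cole-hopf}
\sP_a(\zeta_p,\cdot)=a(1-p_K)+T_1\cdots T_K\log\cosh,\qquad T_lf(x):=\frac1{u_l}\log\E\,e^{u_lf(x+W_{2a(p_l-p_{l-1})})}.
\end{equation}
Given $\zeta\in\cP_{<1}$, the choice $p_l:=\min\{s\ge0:\zeta([0,s])\ge u_l\}$ satisfies $0\le(\zeta_p-\zeta)([0,s])\le u$ for every $s$. For this choice, $D_{\zeta_p}\ge D_\zeta$, and so
\begin{equation}
\label{e.discretize}
p_K\le\max\operatorname{supp}\zeta,\qquad\cE(\zeta_p)\le\cE(\zeta),\qquad\sP_a(\zeta_p,h)\le\sP_a(\zeta,h)+3au.
\end{equation}

\begin{lemma}[A constant field is best]
\label{l.concavity}
For $p\in\Delta$ with $p_K<1$ and $\bh\in\R^N$, we have
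\[
\sum_{i=1}^N\sP_a(\zeta_p,h_i)\le N\sP_a\big(\zeta_p,|\bh|/\sqrt N\big).
\]
\end{lemma}

\begin{proof}
Consider the smooth even functions $f$ with bounded derivative such that $f'(x)/x$ is nonincreasing on $(0,\infty)$. For such $f$, the map $y\mapsto f(\sqrt y)$ is concave. The class contains $\log\cosh$, so by \eqref{e.cole-hopf} and Jensen's inequality it is enough to show that it is stable under $T_l$.

Let $f$ be in the class, and let $f_s(x):=u_l^{-1}\log\E e^{u_lf(x+W_s)}$, which is smooth and even with bounded derivative. The function $e^{u_l(f_s(x_1)+f_s(x_2))}$ solves the heat equation in the plane. Since rotations commute with the Laplacian, so does its angular derivative
\[
g(s,x):=u_l\big(x_1f_s'(x_2)-x_2f_s'(x_1)\big)e^{u_l(f_s(x_1)+f_s(x_2))}.
\]
The function $g$ grows at most exponentially, vanishes on the boundary of the wedge $\{0\le x_2\le x_1\}$, and is nonnegative in the wedge at $s=0$. Take a planar Brownian motion $\mathbf W$ started in the wedge, and stop the martingale $s'\mapsto g(s-s',\mathbf W_{s'})$ when $\mathbf W$ exits. This shows that $g(s,\cdot)\ge0$ in the wedge, which means that $f_s$ is in the class.
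\end{proof}

\subsection{A duality for $\cE$}

The variances of the fields acting on the sphere will be denoted by $\ka=(\ka_1,\ldots,\ka_K)$. For $\ka\in\R^K$ and $p\in\Delta$, we set
\[
\cL(\ka,p):=\frac12\sum_{l=1}^K\ka_ld_l,\qquad\text{where}\quad d_l:=1-u\sum_{j=l}^Kp_j\in[0,1].
\]
For $\ka\in(0,\infty)^K$ and $b_0>0$, we define $b_l:=b_{l-1}+u_l\ka_l$ and
\[
\Gamma(\ka,b_0):=\frac12\Big(\sum_{l=1}^K\frac1{u_l}\log\frac{b_l}{b_{l-1}}+b_K-1-\log b_K\Big).
\]
The left side of the equation
\begin{equation}
\label{e.multiplier}
\frac1{b_K}+\sum_{l=1}^K\frac{\ka_l}{b_{l-1}b_l}=1
\end{equation}
decreases strictly from $\infty$ to $0$ as $b_0$ ranges over $(0,\infty)$. There is thus a unique solution $\widehat b_0(\ka)$, and it is continuous in $\ka$. With this value of $b_0$, we define a continuous map $\widehat p:(0,\infty)^K\to\Delta$ by
\[
\widehat p_l(\ka):=\sum_{j=1}^l\frac{\ka_j}{b_{j-1}b_j}.
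\]
If $b_0\ge1$, then \eqref{e.multiplier} gives $1\le(1+\sum_l\ka_l)/b_0$. Hence, for $b_0=\widehat b_0(\ka)$,
\begin{equation}
\label{e.b-bound}
1\le b_K=\frac1{1-\widehat p_K(\ka)}\le1+2\sum_{l=1}^K\ka_l.
\end{equation}

\begin{lemma}[Duality]
\label{l.duality}
Let $\ka\in(0,\infty)^K$, let $p\in\Delta$ with $p_K<1$, and let $b_0:=1/D_{\zeta_p}(0)$. Then
\[
\Gamma(\ka,b_0)\le\cE(\zeta_p)+\cL(\ka,p).
\]
If $p=\widehat p(\ka)$, then $b_0=\widehat b_0(\ka)$ and equality holds.
\end{lemma}

\begin{proof}
Let $D_l:=D_{\zeta_p}(p_l)$. We have $D_K=1-p_K$ and $D_{l-1}=D_l+u_l(p_l-p_{l-1})$. It follows that $d_l=D_l+u_lp_l$, and that
\[
2\cE(\zeta_p)=\sum_{l=1}^K\frac1{u_l}\log\frac{D_{l-1}}{D_l}+\log D_K.
\]
Put $y_l:=b_lD_l$, so that $y_0=1$. The recursions for $b_l$ and $D_l$ give
\[
\frac{y_{l-1}-y_l}{u_l}=b_{l-1}(p_l-p_{l-1})-\ka_lD_l=b_lp_l-b_{l-1}p_{l-1}-\ka_ld_l.
\]
Summing over $l$, we get $2\cL(\ka,p)=b_K-y_K+\sum_l(y_l-y_{l-1})/u_l$. With $\psi(y):=y-1-\log y\ge0$, and since $\psi(y_0)=0$ and $u_{K+1}=1$, we obtain
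\[
2\big(\cE(\zeta_p)+\cL(\ka,p)-\Gamma(\ka,b_0)\big)=\sum_{l=1}^K\frac{\psi(y_l)-\psi(y_{l-1})}{u_l}-\psi(y_K)=\sum_{l=1}^K\Big(\frac1{u_l}-\frac1{u_{l+1}}\Big)\psi(y_l)\ge0.
\]
Now let $p=\widehat p(\ka)$, and let $(b_l)$ be the sequence started from $\widehat b_0(\ka)$. Then $D_K=1/b_K$ and $D_{l-1}-D_l=1/b_{l-1}-1/b_l$. Hence $D_l=1/b_l$ for $0\le l\le K$, and every $y_l$ equals $1$.
\end{proof}

\section{A recursion with finitely many levels}
\label{s.recursion}

In this section, we recall the Parisi recursion and the probability law attached to it. We then evaluate the recursion for $\pm1$ spins alone, and for spherical spins alone.

\subsection{The tilted law}

Let $\nu$ be a nonzero finite measure on a space $\Omega$, and let $Y=(Y_1,\ldots,Y_K)$ be independent standard Gaussian vectors. For a Hamiltonian $H(\omega)=\sum_lY_l\cdot v_l(\omega)$, with $v_1,\ldots,v_K$ bounded, we define
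\begin{equation}
\label{e.recursion}
\Phi_K:=\log\int e^H\,\d\nu,\qquad\Phi_{l-1}:=\frac1{u_l}\log\E_{Y_l}e^{u_l\Phi_l}\quad(1\le l\le K).
\end{equation}
The number $\Phi_0$ is nondecreasing in the terminal function $\Phi_K$, and adding a constant to $\Phi_K$ adds the same constant to $\Phi_0$. The function $\Phi_l$ of $(Y_1,\ldots,Y_l)$ is convex, by H\"older's inequality. It is smooth with bounded derivatives of every positive order, and it depends smoothly on any real coefficients multiplying terms of $H$. This justifies the differentiations and integrations by parts below.

We define a law $\bP$ for $(Y,\omega)$ as follows. For $l=1,\ldots,K$ in turn, we draw $Y_l$ with density $e^{u_l(\Phi_l-\Phi_{l-1})}$ with respect to the Gaussian measure. We then draw $\omega$ with density $e^{H-\Phi_K}$ with respect to $\nu$. With respect to the product of the Gaussian measure and $\nu$, the density of $\bP$ is
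\begin{equation}
\label{e.density}
\exp\Big(H(\omega)-u\sum_{j=0}^K\Phi_j\Big).
\end{equation}
We write $\bE$ for the expectation under $\bP$, and $\cG_l$ for the $\sigma$-algebra generated by $Y_1,\ldots,Y_l$. If $\omega$ consists of several components, with a product reference measure and independent fields, then $\Phi_l$ is a sum and $\bP$ is a product over the components.

Differentiating \eqref{e.recursion} gives $\dr\Phi_l=\bE[\dr H\mid\cG_l]$, where $\dr$ is the derivative in a parameter of $H$ or in a coordinate of $Y_1,\ldots,Y_l$. Suppose that a group $y$ of coordinates of $Y_l$ enters $H$ through the term $\sqrt s\,y\cdot f(\omega)$, with $s>0$. Then $\dr_s\Phi_0=\bE[y\cdot f]/(2\sqrt s)$, and Gaussian integration by parts against \eqref{e.density} yields
\begin{equation}
\label{e.derivative}
\dr_s\Phi_0=\frac12\,\bE\Big[|f|^2-u\sum_{j=l}^K\big|\bE[f\mid\cG_j]\big|^2\Big].
\end{equation}

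The next lemma also holds for unbounded $v_l$, provided that all the $\Phi_l$ are finite.

\begin{lemma}[Cost of a restriction]
\label{l.restriction}
Let $A\subseteq\Omega$ with $\nu(A)>0$, and let $\Phi^A_l$ be defined with $\nu$ replaced by its restriction to $A$. Then
\[
\Phi_0^A\ge\Phi_0+u^{-1}\log\bP(\omega\in A).
\]
\end{lemma}

\begin{proof}
Let $\rho_l:=e^{\Phi_l^A-\Phi_l}\le1$. By \eqref{e.recursion}, we have $\rho_{l-1}^{u_l}=\bE[\rho_l^{u_l}\mid\cG_{l-1}]\ge\bE[\rho_l^{u_{l+1}}\mid\cG_{l-1}]$. Iterating, we get $\rho_0^u\ge\bE\rho_K=\bP(\omega\in A)$.
\end{proof}

\subsection{The $\pm1$ spins}

From now on, $a:=tM/(2N)$. For a measure $\nu$ on $\{-1,1\}^N$ and $p\in\Delta$, we set
\[
\cI(\nu,p):=Na(1-p_K)+\Phi_0,\qquad\text{for}\quad H(\si)=\sum_{l=1}^K\sqrt{2a(p_l-p_{l-1})}\,y_l\cdot\si,
\]
where $Y_l=y_l\in\R^N$. When $p_K<1$, the product structure and \eqref{e.cole-hopf} give
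\begin{equation}
\label{e.ising-free}
\cI(\nu_\bh,p)=\sum_{i=1}^N\sP_a(\zeta_p,h_i).
\end{equation}

\begin{lemma}[Prescribed magnetization]
\label{l.ising}
Let $m\in(-1,1)$ be such that $N(1+m)/2$ is an integer, and let $\nu$ be the restriction of $P_N$ to $A:=\{\sum_i\si_i=Nm\}$. For every $p\in\Delta$ with $p_K<1$, there is $h'\in\R$ such that
\[
\cI(\nu,p)\ge N\big(\sP_a(\zeta_p,h')-h'm\big)-u^{-1}\log(N+1).
\]
\end{lemma}

\begin{proof}
Since $|m|<1$ and $\sP_a\ge\log\cosh$, the smooth function $h\mapsto\sP_a(\zeta_p,h)-hm$ has a minimizer $h'$. Take the reference measure $\nu_\bh$ with $\bh=(h',\ldots,h')$. Under $\bP$, the spins are i.i.d.\ with mean $\dr_h\sP_a(\zeta_p,h')=m$. A binomial law with an integer mean has its mode at the mean, so $\bP(\si\in A)\ge1/(N+1)$. The restriction of $\nu_\bh$ to $A$ is $e^{Nh'm}\nu$, and we conclude by Lemma~\ref{l.restriction} and \eqref{e.ising-free}.
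\end{proof}

\subsection{The spherical spins}

Cram\'er's theorem for sums of squared Gaussians gives
\begin{equation}
\label{e.cramer}
e^{M\cR(r)-o(N)}\le\bga_M\big(|z|\ge r\sqrt M\big)\le e^{M\cR(r)}\qquad(r\ge1).
\end{equation}
The lower bound is locally uniform in $r$ by monotonicity, and it extends to $r\in(0,1)$ because $\cR\le0=\cR(1)$. For $w\in\R^M$, the function $r\mapsto\int e^{rw\cdot\tau}\,\d\bmu_M(\tau)$ is even and convex, and is therefore nondecreasing on $[0,\infty)$. Integrating over $\{|z|\ge r\sqrt M\}$ only, we deduce that
\begin{equation}
\label{e.radial}
e^{|w|^2/2}=\int e^{w\cdot z}\,\d\bga_M(z)\ge e^{M\cR(r)-o(N)}\int e^{rw\cdot\tau}\,\d\bmu_M(\tau),
\end{equation}
uniformly in $w$ and locally uniformly in $r>0$.

For $\ka\in(0,\infty)^K$, let $\cS(\ka)$ be the value of $\Phi_0$ for the measure $\bmu_M$ and the Hamiltonian $H(\tau)=\sum_l\sqrt{\ka_l}\,y'_l\cdot\tau$, where $Y_l=y_l'\in\R^M$.

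\begin{lemma}[The decoupled sphere]
\label{l.sphere}
The following bounds hold uniformly over $\ka\in(0,\infty)^K$ with $\sum_l\ka_l\le t+1$.
\begin{enumerate}
\item Fix $\bar p<1$. Uniformly over $p\in\Delta$ with $p_K\le\bar p$, we have $\cS(\ka)-M\cL(\ka,p)\le M\cE(\zeta_p)+o(N)$.
\item For $p=\widehat p(\ka)$, we have $\cS(\ka)-M\cL(\ka,p)\ge M\cE(\zeta_p)-o(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, let $b_0:=1/D_{\zeta_p}(0)$ and $b:=b_K$. We have $1\le b\le C$, since $1-\bar p\le D_{\zeta_p}(0)\le1$ in the first case, and by \eqref{e.b-bound} in the second. By Lemma~\ref{l.duality}, it suffices to bound $\cS(\ka)$ by $M\Gamma(\ka,b_0)+o(N)$, from above in the first case and from below in the second.

Let $\xi_l:=\sum_{j\le l}\sqrt{\ka_j}\,y'_j$. We run \eqref{e.recursion} for $H(z)=\xi_K\cdot z$ and the Gaussian measure $\nu:=\mathcal N(0,b^{-1}\Id)$ on $\R^M$. Completing the square at each level gives
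\begin{equation}
\label{e.gaussian-recursion}
\Phi_l=\frac{|\xi_l|^2}{2b_l}+\frac M2\sum_{j>l}\frac1{u_j}\log\frac{b_j}{b_{j-1}},\qquad\text{so that}\qquad\Phi_0-M\cR(\sqrt b)=M\Gamma(\ka,b_0).
\end{equation}
By \eqref{e.radial} with $r=\sqrt b$ and $w=\xi_K/\sqrt b$, we have $\log\int e^{\xi_K\cdot\tau}\,\d\bmu_M\le\Phi_K-M\cR(\sqrt b)+o(N)$. Applying the recursion to both sides proves (1).

For (2), we read off the law $\bP$ from \eqref{e.gaussian-recursion}. The process $(\xi_l/b_l)_l$ has independent centered Gaussian increments with covariances $\ka_l(b_{l-1}b_l)^{-1}\Id$, and given $\cG_K$, the spin $z$ has law $\mathcal N(\xi_K/b,b^{-1}\Id)$. By \eqref{e.multiplier}, the law of $z$ is thus $\bga_M$. The set $A:=\{M-\sqrt M\le|z|^2\le M\}$ then satisfies $\bP(z\in A)\ge c$, by the central limit theorem. On $A$, the density $b^{M/2}e^{-(b-1)|z|^2/2}$ of $\nu$ with respect to $\bga_M$ is at most $e^{M\cR(\sqrt b)+C\sqrt M}$. By monotonicity in the radius,
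\[
\int_Ae^{\xi_K\cdot z}\,\d\nu(z)\le e^{M\cR(\sqrt b)+C\sqrt M}\int e^{\xi_K\cdot\tau}\,\d\bmu_M(\tau).
\]
With Lemma~\ref{l.restriction}, this gives $\cS(\ka)+M\cR(\sqrt b)+C\sqrt M\ge\Phi_0^A\ge\Phi_0-C/u$, and (2) follows from \eqref{e.gaussian-recursion}.
\end{proof}

\section{The bipartite model on a slice}
\label{s.slice}

This section contains the core of the proof. Given a partition of $\{1,\ldots,N\}$, a \emph{slice} is a nonempty set obtained by prescribing the sum of the spins in each part. A \emph{slice measure} is a positive multiple of the uniform measure on a slice. We fix a slice measure $\nu$; all estimates will be uniform in $\nu$.

For $\theta\in[0,1]$, $p\in\Delta$ and $\ka\in[0,\infty)^K$, we apply \eqref{e.recursion} to the measure $\nu\otimes\bmu_M$ and to
\begin{equation}
\label{e.H}
H(\si,\tau):=\sqrt{\frac{\theta t}N}\,\si^\top G\tau+\sum_{l=1}^K\sqrt{2a(1-\theta)(p_l-p_{l-1})}\,y_l\cdot\si+\sum_{l=1}^K\sqrt{\ka_l}\,y'_l\cdot\tau,
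\end{equation}
with $Y_1=(G,y_1,y'_1)$ and $Y_l=(y_l,y'_l)$ for $l\ge2$. The mean overlaps at level $j\in\{1,\ldots,K\}$ are
\[
\qI_j:=\frac1N\bE\big|\bE[\si\mid\cG_j]\big|^2,\qquad
\qS_j:=\frac1M\bE\big|\bE[\tau\mid\cG_j]\big|^2,\qquad
\qIS_j:=\frac1{NM}\bE\big|\bE[\si\tau^\top\mid\cG_j]\big|^2,
\]
where the last norm is the Frobenius norm. They lie in $[0,1]$ and are nondecreasing in $j$.

\subsection{Concentration of the overlap}

\begin{proposition}[Factorization of the overlaps]
\label{p.overlap}
Suppose that $M\ge u^{-5}$, and that $\ka_l\ge u^2$ for every $l$. Then
\[
u\sum_{j=1}^K\big|\qIS_j-\qI_j\qS_j\big|\le4k^{-1/2}.
\]
\end{proposition}

\begin{proof}
Let $\sm_j:=\bE[\tau\mid\cG_j]$ and $\sC_j:=\Cov(\tau\mid\cG_j)$. We also put $\sm_{K+1}:=\tau$, $\sC_{K+1}:=0$ and $\qS_{K+1}:=1$. Since $(\sm_j)$ is a martingale, we have $\bE|\sm_j-\sm_i|^2=M|\qS_j-\qS_i|$. We set
\[
\eta_j:=\qS_{j+1}-\qS_j+\frac1{u^4M},\qquad\text{so that}\qquad\sum_{j=1}^K\eta_j\le2.
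\]

\emph{Step 1: the conditional covariances.} We show that
\begin{equation}
\label{e.covariance}
\bE\|\sC_j\|\le M\eta_j\qquad(1\le j\le K).
\end{equation}
Let $\sH_j$ be the Hessian at $x=0$ of $\Phi_j$, when a term $x\cdot\tau$ is added to $H$. For $i\le j$, the gradient and the Hessian of $\Phi_j$ in $y'_i$ are $\sqrt{\ka_i}\,\sm_j$ and $\ka_i\sH_j$. We have $\sH_K=\sC_K$. Differentiating \eqref{e.recursion} twice, and using the law of total covariance, we get
\begin{align}
\sH_{j-1}&=\bE[\sH_j\mid\cG_{j-1}]+u_j\Cov(\sm_j\mid\cG_{j-1})&&(j\le K),\notag\\
\sC_{j-1}&=\bE[\sC_j\mid\cG_{j-1}]+\Cov(\sm_j\mid\cG_{j-1})&&(j\le K+1).\label{e.total}
\end{align}
By downward induction, $u\sC_j\preceq\sH_j\preceq\sC_j$.

Given $\cG_{j-1}$, the vector $Y_j$ has a Lebesgue density $\rho$ proportional to $e^{u_j\Phi_j-|Y_j|^2/2}$. An integration by parts shows that
\[
\int(-\nabla^2\log\rho)\,\rho=\int(\nabla\log\rho)(\nabla\log\rho)^\top\rho\succeq0.
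\]
In the coordinates $y'_j$, this reads $u_j\ka_j\bE[\sH_j\mid\cG_{j-1}]\preceq\Id$. Hence $\bE[\sC_j\mid\cG_{j-1}]\preceq u^{-4}\Id$, and this is also true for $j=K+1$. We insert this in \eqref{e.total}, and bound the norm of the last term there by its trace. This gives $\bE\|\sC_j\|\le u^{-4}+\bE|\sm_{j+1}-\sm_j|^2$, which is \eqref{e.covariance}.

\emph{Step 2: averages over blocks of levels.} We split $\{1,\ldots,K\}$ into $k$ blocks of $k$ consecutive integers. For a block $J$, we set
\[
f_j:=\frac{\tau\cdot\sm_j}M,\qquad f_J:=\frac1k\sum_{j\in J}f_j,\qquad\eta_J:=\sum_{j\in J}\eta_j,
\]
and we show that
\begin{equation}
\label{e.block}
\Var(f_J)\le2\eta_J.
\end{equation}
By \eqref{e.density}, the conditional law of $Y$ given $(\si,\tau)$ has a density $e^{-V}$, with
\[
V(Y)=\frac{|Y|^2}2-H(\si,\tau)+u\sum_{j=1}^K\Phi_j+\text{constant}.
\]
Let $U:=u\sum_{j\in J}\Phi_j$. Since $H$ is linear in $Y$ and each $\Phi_j$ is convex, we have $\nabla^2V\succeq\Id+\nabla^2U$ and $\nabla^2U\succeq0$. Therefore $\nabla^2U(\nabla^2V)^{-1}\nabla^2U\preceq\nabla^2U$. Let $e$ be the vector whose $y'_1$ component is $\tau/\sqrt{\ka_1}$ and whose other components vanish. Then $e\cdot\nabla U=ukMf_J$, and the gradient of this function is $(\nabla^2U)e$. By \eqref{e.BL},
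\begin{equation}
\label{e.conditional}
\Var(ukMf_J\mid\si,\tau)\le\bE\big[e\cdot(\nabla^2U)e\mid\si,\tau\big]=u\sum_{j\in J}\bE[\tau\cdot\sH_j\tau\mid\si,\tau].
\end{equation}

Let $\Pi$ be a permutation matrix that preserves each part of the partition, and let $O$ be an orthogonal $M\times M$ matrix. The map
\[
(G,y_l,y'_l,\si,\tau)\mapsto(\Pi GO^\top,\Pi y_l,Oy'_l,\Pi\si,O\tau)
\]
preserves the reference measures and $H$. It thus preserves each $\Phi_j$, the law $\bP$, and $f_J$. These maps act transitively on the pairs $(\si,\tau)$, so $\bE[f_J\mid\si,\tau]$ is constant, and $\Var(f_J)=\bE\Var(f_J\mid\si,\tau)$. Averaging \eqref{e.conditional}, and using $\tau\cdot\sH_j\tau\le M\|\sC_j\|$ and \eqref{e.covariance}, we get $\Var(f_J)\le\eta_J/(uk^2)\le2\eta_J$.

\emph{Step 3: conclusion.} For $i,j\in J$, we have $\bE(f_i-f_j)^2\le|\qS_i-\qS_j|\le\eta_J$. Hence $\bE(f_j-f_J)^2\le\eta_J$, and $\Var(f_j)\le6\eta_J$ by \eqref{e.block}. Conditionally on $\cG_j$, let $(\si',\tau')$ be an independent copy of $(\si,\tau)$, and let $R_j:=\tau\cdot\tau'/M$. Conditioning on $\cG_j$ and $\tau$, we find that
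\[
\Var(R_j)=M^{-2}\bE[\tau\cdot\sC_j\tau]+\Var(f_j)\le7\eta_J.
\]
Summing over $j$ gives $u\sum_j\Var(R_j)\le14uk\le14/k$. Finally,
\[
\big|\qIS_j-\qI_j\qS_j\big|=\Big|\bE\Big[\frac{\si\cdot\si'}N\,(R_j-\bE R_j)\Big]\Big|\le\Var(R_j)^{1/2},
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{The interpolation}

\begin{proposition}[Sum rule]
\label{p.sum-rule}
Suppose that $M\ge u^{-5}$. There is a continuous map $p\mapsto\ka(p)$ from $\Delta$ to $(0,\infty)^K$ such that, for every $p\in\Delta$, we have $\sum_l\ka_l(p)\le t+1$ and
\begin{equation}
\label{e.sum-rule}
\big|\Psi(\nu)-\cI(\nu,p)-\cS(\ka(p))+M\cL(\ka(p),p)\big|\le M\big(2tk^{-1/2}+u\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the path.} We view $\qI_l$ as a function of $(\theta,p,\ka)$, and put $\qI_0:=0$. For each $p\in\Delta$, we solve backward from $\theta=1$ the system
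\begin{equation}
\label{e.ODE}
\frac{\d\ka^\theta_l}{\d\theta}=-t\big(\qI_l-\qI_{l-1}\big)(\theta,p,\ka^\theta),\qquad\ka_l^1=u^2\qquad(1\le l\le K).
\end{equation}
The right side is a smooth function of the square roots appearing in \eqref{e.H}. It is thus continuous, and locally Lipschitz in $\ka\in(0,\infty)^K$ uniformly in $(\theta,p)$. Its coordinates are nonpositive, and their sum is at least $-t$. Hence there is a unique solution on $[0,1]$, it depends continuously on $p$, and it satisfies $\ka_l^\theta\ge u^2$ and $\sum_l\ka^\theta_l\le t+1$. We set $\ka(p):=\ka^0$.

\emph{Step 2: the derivative.} Let $\varphi(\theta)$ be the value of $\Phi_0$ at $(\theta,p,\ka^\theta)$. This function is continuous on $[0,1]$. For $\theta\in(0,1)$, we apply \eqref{e.derivative} to each nonzero term of \eqref{e.H}. Recalling that $2aN=tM$, we obtain
\begin{align*}
\frac2{tM}\varphi'(\theta)
&=1-u\sum_j\qIS_j-\sum_l(p_l-p_{l-1})\Big(1-u\sum_{j\ge l}\qI_j\Big)-\sum_l(\qI_l-\qI_{l-1})\Big(1-u\sum_{j\ge l}\qS_j\Big)\\
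&=(1-p_K)-\Big(\qI_K-u\sum_jp_j\qI_j\Big)-u\sum_j\big(\qIS_j-\qI_j\qS_j\big),
\end{align*}
with the convention that $\varphi'=0$ if $t=0$. The second bracket in the last line equals $\sum_l(\qI_l-\qI_{l-1})d_l$. By \eqref{e.ODE} and Proposition~\ref{p.overlap}, we deduce that
\[
\Big|\varphi'(\theta)-Na(1-p_K)-M\frac{\d}{\d\theta}\cL(\ka^\theta,p)\Big|\le2tMk^{-1/2}.
\]

\emph{Step 3: the endpoints.} At $\theta=0$ the two species decouple, so $\varphi(0)+Na(1-p_K)=\cI(\nu,p)+\cS(\ka(p))$. At $\theta=1$ and $\ka=0$, we have $\Phi_0=\Psi(\nu)$. Since $0\le\dr_{\ka_l}\Phi_0\le M/2$ by \eqref{e.derivative}, it follows that $0\le\varphi(1)-\Psi(\nu)\le Mu/2$. We also have $0\le\cL(\ka^1,p)\le u/2$. Integrating the estimate of Step~2 over $\theta$ gives \eqref{e.sum-rule}.
\end{proof}

\section{Gaussian patterns in an external field}
\label{s.gaussian}

Both bounds in Theorem~\ref{t.gaussian} now come from Proposition~\ref{p.sum-rule}, whose error term is $o(N)$.

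\begin{proof}[Proof of Theorem~\ref{t.gaussian}]
\emph{Step 1: the upper bound.} Since $B$ is continuous, a subsequence argument allows us to assume that $t\to t_*$ and $|\bh|/\sqrt N\to h_*$. Rounding each $h_i$ toward zero to a multiple of $u$ changes $\Psi(\nu_\bh)$ by at most $uN$, and does not change $h_*$. We may thus assume that the $h_i$ take at most $C\sqrt N/u$ distinct values.

We partition the sites according to these values. Then $\nu_\bh$ is a sum of at most $(N+1)^{C\sqrt N/u}=e^{o(uN)}$ slice measures. Since $x\mapsto x^u$ is subadditive, one of these slice measures, say $\nu$, satisfies $\Psi(\nu_\bh)\le\Psi(\nu)+o(N)$.

Fix $\zeta\in\cP_{<1}$, and let $p$ be as in \eqref{e.discretize}. By Proposition~\ref{p.sum-rule} and Lemma~\ref{l.sphere}(1),
\[
\Psi(\nu)\le\cI(\nu,p)+M\cE(\zeta_p)+o(N).
\]
Since $\nu\le\nu_\bh$, the identity \eqref{e.ising-free} and Lemma~\ref{l.concavity} give $\cI(\nu,p)\le N\sP_a(\zeta_p,|\bh|/\sqrt N)$. Using \eqref{e.discretize} and \eqref{e.modulus}, we conclude that
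\[
\limsup_{N\to\infty}\frac1N\Psi(\nu_\bh)\le\sP_{\al t_*/2}(\zeta,h_*)+\al\cE(\zeta).
\]
Taking the infimum over $\zeta$ proves (1).

\emph{Step 2: the lower bound.} Let $B^*(m):=\sup_{h'\in\R}\{h'm-B(t,h')\}$. By Lemma~\ref{l.basic}, this convex function is finite on $[-1,1]$, and hence upper semicontinuous there. Let $m\in[-1,1]$ be a subgradient of the convex function $B(t,\cdot)$ at $h$, so that $B(t,h)=hm-B^*(m)$. We choose $m_N\in(-1,1)$ tending to $m$, with $N(1+m_N)/2$ an integer, and let $\nu$ be the restriction of $P_N$ to the slice $\{\sum_i\si_i=Nm_N\}$. Then
\[
\Psi(\nu_\bh)\ge Nhm_N+\Psi(\nu).
\]

Let $\ka(\cdot)$ be the map associated with $\nu$ in Proposition~\ref{p.sum-rule}. The map $p\mapsto\widehat p(\ka(p))$ is continuous from the compact convex set $\Delta$ to itself, so by Brouwer's theorem it has a fixed point $p$. By \eqref{e.b-bound}, we have $p_K<1$ and $\cE(\zeta_p)\le1/(1-p_K)\le C$. Proposition~\ref{p.sum-rule}, Lemma~\ref{l.sphere}(2) and Lemma~\ref{l.ising} provide $h'\in\R$ such that
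\[
\Psi(\nu)\ge N\big(\sP_a(\zeta_p,h')-h'm_N\big)+M\cE(\zeta_p)-o(N).
\]
By \eqref{e.modulus} and the bound on $\cE(\zeta_p)$, we can replace $a$ by $\al t/2$ and $M$ by $\al N$, at a cost $o(N)$ that is uniform in $h'$. Therefore
\[
\Psi(\nu)\ge N\big(B(t,h')-h'm_N\big)-o(N)\ge-NB^*(m_N)-o(N).
\]
It follows that $\liminf\Psi(\nu_\bh)/N\ge hm-B^*(m)=B(t,h)$.
\end{proof}

\section{The Bernoulli limit}
\label{s.bernoulli}

In this section, we deduce Theorem~\ref{t.main} from Theorem~\ref{t.gaussian}. Since $B(t,\cdot)$ is even and $1$-Lipschitz, the function $h\mapsto B(t,h)-h^2/(2\be)$ is even, and nonincreasing on $[\be,\infty)$. The definition \eqref{e.main} can thus be written as
\begin{equation}
\label{e.unconstrained}
F(\al,\be)=\sup_{r>0,\,h\in\R}\Big\{\al\cR(r)-\frac{h^2}{2\be}+B(\be r^2,h)\Big\}.
\end{equation}
We compare the two kinds of disorder by Lindeberg's method, as in \cite{chatterjee}.

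\begin{lemma}[Replacement of the disorder]
\label{l.lindeberg}
Let $\nu$ be a nonzero finite measure on $\{-1,1\}^N\times[-N^{1/8},N^{1/8}]^M$, and let $Z(A):=\int e^{\sqrt{t/N}\,\si^\top Az}\,\d\nu(\si,z)$. If $X$ is an $N\times M$ Bernoulli matrix, then
\[
\big|\log\E Z(X)^u-\log\E Z(G)^u\big|\le CN^{7/8}=o(uN).
\]
\end{lemma}

\begin{proof}
Let $f(x)$ be $Z(A)^u$, viewed as a function of one entry of $A$, and let $\ep:=\sqrt t\,N^{-3/8}$. The derivatives of $u^{-1}\log f$ are cumulants of a variable bounded by $\ep$. Hence $f$ is convex, and $|f'''(x)|\le C\ep^3f(x)\le C\ep^3e^{\ep|x|}f(0)$. By Taylor's formula, the means of $f$ at a Bernoulli and at a Gaussian variable differ by at most $C\ep^3f(0)$. Both are at least $f(0)$, so each is at most $1+C\ep^3$ times the other. Replacing the $NM$ entries one at a time gives the bound $CNM\ep^3\le CN^{7/8}$.
\end{proof}

\subsection{The lower bound}

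\begin{proposition}
\label{p.lower}
For every $r>0$ and $h\in\R$, almost surely,
\[
\liminf_{N\to\infty}F_N(\be)\ge\al\cR(r)-\frac{h^2}{2\be}+B(\be r^2,h).
\]
\end{proposition}

\begin{proof}
Let $M:=M_N-1$, $t:=\be r^2$ and $\bh:=(h,\ldots,h)$. We change $\si_i$ into $x_i^1\si_i$, and let $X$ be the matrix with entries $x_i^1x_i^\mu$ for $\mu\ge2$, which is an $N\times M$ Bernoulli matrix. The first pattern contributes $\frac\be{2N}(\sum_i\si_i)^2\ge\bh\cdot\si-\frac{Nh^2}{2\be}$ to the exponent. For the others, we use \eqref{e.radial} with $w=\sqrt{\be/N}\,X^\top\si$. With $Q:=[-N^{1/8},N^{1/8}]^M$, this gives
\begin{equation}
\label{e.lower}
Z_N\ge e^{M\cR(r)-\frac{Nh^2}{2\be}-o(N)}Z(X),\qquad Z(A):=\iint_{\tau\in Q}e^{\sqrt{t/N}\,\si^\top A\tau}\,\d\nu_\bh(\si)\,\d\bmu_M(\tau).
\end{equation}

We have $\bmu_M(Q)\ge1/2$ for large $N$, by a union bound and because $\int\tau_1^{10}\,\d\bmu_M\le C$. We apply Lemma~\ref{l.restriction} to the measure $\nu_\bh\otimes\bmu_M$ and to $H=\sqrt{t/N}\,\si^\top G\tau$, with $Y_1=G$ and no field at the other levels. By rotation invariance, the law of $\tau$ under $\bP$ is $\bmu_M$. Hence $\log\E Z(G)^u\ge u\Psi(\nu_\bh)-\log2$. By Lemma~\ref{l.lindeberg} and Theorem~\ref{t.gaussian}(2),
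\[
\log\E Z(X)^u\ge uN\big(B(t,h)-o(1)\big).
\]

The function $\log Z$ is convex and $\sqrt{tM}$-Lipschitz. Integrating the tail bound \eqref{e.talagrand}, we get $\log\E Z(X)^u\le u\,\E\log Z(X)+C+Cu^2N$. Since $u\to0$, it follows that $\E\log Z(X)\ge NB(t,h)-o(N)$. By \eqref{e.talagrand} and the Borel--Cantelli lemma, $\log Z(X)-\E\log Z(X)=o(N)$ almost surely. We conclude by \eqref{e.lower}.
\end{proof}

\subsection{The upper bound}

For each $\si$, the function $|X_N^\top\si|$ of $X_N$ is convex and $\sqrt N$-Lipschitz, with mean at most $\sqrt{NM_N}$. By \eqref{e.talagrand} and a union bound, there is a constant $\Lambda$ such that
\begin{equation}
\label{e.good}
\text{the event}\quad\mathcal A_N:=\Big\{\max_\si|X_N^\top\si|\le\Lambda N\Big\}\quad\text{satisfies}\quad\P(\mathcal A_N^c)\le Ce^{-N}.
\end{equation}

\begin{proposition}
\label{p.upper}
Almost surely, $\limsup_{N\to\infty}F_N(\be)\le F(\al,\be)$.
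\end{proposition}

\begin{proof}
\emph{Step 1: the large coordinates become a field.} We work on $\mathcal A_N$. Let $w:=\sqrt{\be/N}\,X_N^\top\si$, so that $|w|^2\le\be\Lambda^2N$. The probability measure proportional to $e^{w\cdot z}\,\d\bga_{M_N}(z)$ has second moment $|w|^2+M_N$. By Markov's inequality, there is a constant $L$ such that
\[
Z_N\le2\iint_{|z|\le L\sqrt N}e^{w\cdot z}\,\d P_N(\si)\,\d\bga_{M_N}(z).
\]
For $z$ in this ball, the set $S:=\{\mu:|z_\mu|>N^{1/8}\}$ has at most $L^2N^{3/4}$ elements. Let $\lambda\in\mathbb Z^{M_N}$ be obtained from $z$ by rounding the coordinates in $S$ toward zero, and setting the others to zero. The support of $\lambda$ is $S$, and $|\lambda|\le L\sqrt N$. The set $\mathcal W$ of all such $\lambda$ is deterministic, and has at most $e^{CN^{3/4}\log N}$ elements.

We split the integral according to $\lambda$, and write $\bh_\lambda:=\sqrt{\be/N}\,X_N\lambda$. The rounding changes $w\cdot z$ by at most $|w|\sqrt{|S|}\le CN^{7/8}$, and $w\cdot\lambda=\bh_\lambda\cdot\si$. The set of $z_S$ that round to $\lambda$ has Gaussian measure at most $e^{-|\lambda|^2/2}$. Hence, on $\mathcal A_N$,
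\begin{equation}
\label{e.decomposition}
Z_N\le e^{o(N)}\sum_{\lambda\in\mathcal W}e^{-|\lambda|^2/2}Z_\lambda(X_{S^c}).
\end{equation}
Here $X_{S^c}$ consists of the $M:=M_N-|S|$ columns of $X_N$ outside $S$, and
\[
Z_\lambda(A):=\iint_{|z|\le L\sqrt N,\ |z|_\infty\le N^{1/8}}e^{\sqrt{\be/N}\,\si^\top Az}\,\d\nu_{\bh_\lambda}(\si)\,\d\bga_M(z).
\]
The field $\bh_\lambda$ depends only on the remaining columns $X_S$.

\emph{Step 2: the size of the field.} Let $h_\lambda:=\sqrt{\be/N}\,|\lambda|\le L\sqrt\be$, so that $|\lambda|^2/2=Nh_\lambda^2/(2\be)$. The function $|X_N\lambda|$ of $X_N$ is convex and $|\lambda|$-Lipschitz, with mean at most $\sqrt N|\lambda|$. By \eqref{e.talagrand}, the event
\[
\mathcal B_\lambda:=\big\{|\bh_\lambda|/\sqrt N\le(1+u)h_\lambda\big\}
\]
fails with probability at most $Ce^{-cu^2N}$. Since $\log|\mathcal W|=o(u^2N)$, the same bound holds, with a smaller $c$, for $\mathcal B_N:=\bigcap_{\lambda\in\mathcal W}\mathcal B_\lambda$.

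\emph{Step 3: the small coordinates.} We fix $\lambda$ and a realization of $X_S$ in $\mathcal B_\lambda$. Lemma~\ref{l.lindeberg} allows us to replace $X_{S^c}$ by $G$, after which we drop the constraint on $|z|_\infty$. Let $\mathsf R$ be the set of numbers $1+j/N$, with $j$ an integer in $[0,CN]$. For $C$ large, the ball $\{|z|\le L\sqrt N\}$ is covered by the ball of radius $\sqrt M$ and the shells between consecutive radii $r\sqrt M$, $r\in\mathsf R$. By \eqref{e.cramer}, the piece with outer radius $r\sqrt M$ has Gaussian measure at most $Ce^{M\cR(r)}$. By monotonicity in the radius,
\[
Z_\lambda(G)\le C\sum_{r\in\mathsf R}e^{M\cR(r)}\iint e^{\sqrt{\be r^2/N}\,\si^\top G\tau}\,\d\nu_{\bh_\lambda}(\si)\,\d\bmu_M(\tau).
\]
We raise this to the power $u$, use subadditivity, and apply Theorem~\ref{t.gaussian}(1). Since $B(t,\cdot)$ is nondecreasing on $[0,\infty)$ and $1$-Lipschitz, we obtain on $\mathcal B_\lambda$, uniformly in $\lambda$ and $X_S$,
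\[
\E\big[Z_\lambda(X_{S^c})^u\mid X_S\big]\le\exp\Big(uN\Big[\max_{r\in\mathsf R}\big\{\al\cR(r)+B(\be r^2,h_\lambda)\big\}+o(1)\Big]\Big).
\]

\emph{Step 4: conclusion.} We may assume that $F(\al,\be)<\infty$. We raise \eqref{e.decomposition} to the power $u$ and use subadditivity again. By Step~3 and \eqref{e.unconstrained},
\[
\E\big[Z_N^u\,\mathbf 1_{\mathcal A_N\cap\mathcal B_N}\big]\le\exp\big(uN[F(\al,\be)+o(1)]\big).
\]
For every $\ep>0$, Markov's inequality then gives
\[
\P\big(F_N(\be)>F(\al,\be)+\ep\big)\le e^{-uN(\ep-o(1))}+\P(\mathcal A_N^c)+\P(\mathcal B_N^c).
\]
The right side is summable in $N$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We apply Proposition~\ref{p.lower} along a maximizing sequence in \eqref{e.unconstrained}. Together with Proposition~\ref{p.upper}, this shows that $F_N(\be)\to F(\al,\be)$ almost surely. We always have $0\le F_N(\be)\le\be M_N/2$, and on $\mathcal A_N$ we have $F_N(\be)\le\be\Lambda^2/2$. By \eqref{e.good}, the limit is therefore finite and the sequence $(F_N(\be))_N$ is uniformly integrable. The convergence thus also holds in $L^1$.
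\end{proof}

\end{document}
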